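\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand\C{\mathbf C}
\newcommand\Z{\mathbf Z}
\newcommand\PP{\mathbf P}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\Ab{\mathcal H^{n}_{g}}
\newcommand\sAb{\mathcal H^{s,n}_{g}}
\newcommand\LL{\mathit{LL}}

\begin{document}

\title{On Abel curves and Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekedahl showed that the moduli stack of Abel's hyperelliptic curves of genus $g$
and order $n$ is smooth of dimension $g$, and he described its components by
tuples of permutations. We give a short proof which works directly with Pell's
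equation. It yields smoothness whenever $2n$ is invertible.
\end{abstract}

Abel \cite{Ab26} asked when $\int\rho\,dx/\sqrt R$ is a logarithm and was led to
the polynomial equation $P^2-RQ^2=1$. Ekedahl \cite{Ek02} made the curves
$y^2=R(x)$ of genus $g$, provided with a solution of degree $n$, into a moduli
stack. His main theorem says that in characteristic zero this stack is smooth of
dimension $g$ at every point, and that its components are the classes of an
explicit equivalence relation on a finite set. These two assertions are Theorems
\ref{smooth} and \ref{components} below.

The proof in \cite{Ek02} goes through the deformation theory of maps of curves.
It continues with a case by case genericity argument, a study of strata defined
by trace forms, a valuative proof that the Lyashko--Looijenga map is proper, and
an induction over Fadell--Neuwirth fibrations. Ekedahl remarks (\cite[\S3]{Ek02})
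that he could get smoothness from the equation itself only where $Q$ and $R$ are
coprime.

Our main observation is that a common factor does no harm. If it has degree $k$,
it removes $k$ parameters from the first order variations of $P$ and adds $k$
parameters to those of $(Q,R)$, so that the Jacobian criterion applies at every
point. With smoothness known from the start, little remains to be done. The
generic locus is dense for reasons of dimension. It covers a configuration space
because the Lyashko--Looijenga map is a local isomorphism with fibres of constant
size. Finally, the configuration space has one convex chamber and $g+1$ walls,
and each wall gives one of Ekedahl's relations. The last section is a supplement,
not needed for the main theorem, in which we recover his results on the other
strata.

Two later papers are close to this one. Barroero, Capuano and Zannier \cite{BCZ22}
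bound the dimension of the locus of solvable equations by noting that there are
only finitely many polynomials, up to a change of variable, with given critical
values. We use that argument to prove density. Bogatyrev and Gendron \cite{BG23}
show by means of periods that the set of solvable equations is a complex manifold.
By a calculus of weighted planar graphs they also obtain a closed formula for the
number of components, which goes beyond Ekedahl's theorem and is not reproved
here. The idea of differentiating Pell's equation goes back to Abel, the use of
critical values as coordinates is classical (cf.\ \cite[Ch.~5]{LZ04}), and our
chamber and walls are adapted from Fox and Neuwirth \cite{FN62}.

\begin{conventions}
We fix $g\ge0$ and $n\ge g+1$; for smaller $n$ there are no Abel curves. Schemes
are over $\Z[1/2n]$ in sections \ref{sec:curves} and \ref{sec:tangent}. Elsewhere
we work over $\C$, and in particular components are geometric components. A
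polynomial of degree $d$ is \emph{normalised} if it is monic and has no term of
degree $d-1$. Paths and permutations are composed from left to right, and
$[a,b]=aba^{-1}b^{-1}$.
\end{conventions}

\section{Preliminaries}

We recall two classical facts on branched coverings. Let $w_1,\dots,w_m$ be
distinct points of $\C$. Choose free generators $\gamma_1,\dots,\gamma_m$ of the
fundamental group of their complement such that $\gamma_j$ goes once
counter-clockwise around $w_j$ and $\gamma_1\cdots\gamma_m$ is a large circle. A
polynomial $P$ of degree $n$ whose critical values are among the $w_j$ has a
monodromy $a_j\in\Sigma_n$ along $\gamma_j$. The cycle lengths of $a_j$ are the
multiplicities of the roots of $P-w_j$. We call $(a_1,\dots,a_m)$, taken up to
simultaneous conjugation, the \emph{tuple} of $P$.

\medskip\noindent
\textbf{Riemann's existence theorem} (\cite[III.4]{Mi95}, \cite[Ch.~1]{LZ04}).
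\emph{The tuples that occur are those for which $a_1\cdots a_m$ is an $n$-cycle and
$\sum_j(n-\#\{\text{cycles of }a_j\})=n-1$. The tuple determines $P$ up to a
substitution $x\mapsto ax+b$, and the substitutions that fix $P$ form a group
isomorphic to the centraliser $G$ of the tuple.}

\medskip\noindent
Exactly $n$ substitutions make $P$ normalised, so such a tuple belongs to exactly
$n/|G|$ normalised polynomials.

When $w_1<\dots<w_m$ are real we always use the loops that reach the $w_j$
through the upper half plane from a base point in that half plane.

\medskip\noindent
\textbf{Hurwitz's rule} (\cite{Hu91}, \cite[Ch.~5]{LZ04}). \emph{Let $P$ vary
continuously while the neighbours $w_j$ and $w_{j+1}$ are exchanged by a half
twist along the segment between them. Then the pair $(a_j,a_{j+1})$ is transformed
by $H(a,b):=(aba^{-1},a)$ or by $H^{-1}$, according to the sense of the twist, and
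the other entries are unchanged.}

\section{Abel curves}\label{sec:curves}

The moduli problem is that of \cite[\S3]{Ek02}.

\begin{definition}
A \emph{split Abel curve} of genus $g$ and order $n$ over a scheme $S$ is given by
\begin{itemize}
\item a smooth proper curve $C\to S$ of genus $g$, with an involution $\iota$
whose quotient has genus zero in each fibre,
\item disjoint sections $\infty_1$ and $\infty_2=\iota\infty_1$, and
\item a finite flat map $f\colon C\to\PP^1_S$ with divisor of zeros $n\infty_1$
and divisor of poles $n\infty_2$, such that $f\circ\iota=1/f$.
\end{itemize}
For an \emph{Abel curve} the target of $f$ is instead $\PP(\cO_S\oplus\cL)$, where
$\cL$ is a line bundle with a trivialisation of $\cL^2$, the latter giving a
meaning to $1/f$. The two stacks are denoted $\sAb$ and $\Ab$.
\end{definition}

The trivialisations of $\cL$ whose square is the given one form a torsor under
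$\pm1$. Hence $\sAb\to\Ab$ is an \'etale double cover, with deck transformation
$f\mapsto-f$.

Let $U$ be the scheme of triples $(P,Q,R)$ of monic polynomials of degrees $n$,
$n-g-1$ and $2g+2$ such that $P$ is normalised, the discriminant of $R$ is
invertible, and
\begin{equation}\label{pell}
P^2-RQ^2=1.
\end{equation}
Essentially this chart appears in \cite{Ek02}, but the proof given there that it
is a chart uses smoothness. We therefore argue directly, over an arbitrary base.

\begin{proposition}\label{chart}
The curve $y^2=R(x)$ with the function $f=P+yQ$ defines a map $U\to\sAb$ which is
a torsor under $\mu_n$, acting by $P(x)\mapsto P(\zeta x)$.
\end{proposition}

\begin{proof}
Given a triple, let $\infty_1$ and $\infty_2$ be the sections at infinity on which
$y/x^{g+1}$ equals $-1$ and $1$. By \eqref{pell} we have $f\circ\iota=1/f$, and
$f$ is a unit away from these sections. As $f/x^n$ equals $2$ on $\infty_2$, the
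function $f$ has the required poles, and hence the required zeros.

Conversely, take a split Abel curve over $S$. Since $2$ is invertible, $C/\iota$
is a smooth curve of genus zero, and $\infty_1$ gives it a section. Locally on $S$
it thus has a coordinate $x$ with its pole on that section, unique up to
$x\mapsto ax+b$. The double cover $C$ is given by an algebra
$\cO\oplus\cO(-g-1)$, that is, by an equation $y^2=R(x)$. It is \'etale at
infinity, so there is exactly one way to scale $y$ such that $y/x^{g+1}=1$ on
$\infty_2$. Then $R$ is monic of degree $2g+2$, and its discriminant is invertible
because $C$ is smooth.

Splitting $f$ into its even and odd parts gives $f=P+yQ$ with $\deg P\le n$ and
$\deg Q\le n-g-1$, and $f\circ\iota=1/f$ becomes \eqref{pell}. Let $\alpha$ and
$\beta$ be the coefficients of $P$ and $Q$ in these degrees. The function $f/x^n$
restricts to $\alpha-\beta$ on $\infty_1$, where it vanishes, and to $\alpha+\beta$
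on $\infty_2$, where it is a unit. So $\alpha=\beta$ is a unit.

A point of $U$ is therefore the same as a split Abel curve with a coordinate in
which $P$ is normalised. Now $P(ax+b)$ is normalised exactly when $\alpha a^n=1$
and $b$ has one particular value. These coordinates form a $\mu_n$-torsor.
\end{proof}

\section{The tangent space}\label{sec:tangent}

\begin{theorem}\label{smooth}
The scheme $U$ and the stacks $\sAb$ and $\Ab$ are smooth over $\Z[1/2n]$, of
relative dimension $g$ at every point.
\end{theorem}

\begin{proof}
By Proposition \ref{chart} it suffices to treat $U$. A triple has
$(n-1)+(n-g-1)+(2g+2)=2n+g$ free coefficients. As the leading terms cancel,
\eqref{pell} consists of $2n$ equations. By the Jacobian criterion we need only
show that, at a point with values in a field, the linearised equation
\begin{equation}\label{linear}
2Pp=Q\,(2Rq+Qr),\qquad \deg p<n-1,\quad \deg q<\deg Q,\quad\deg r<\deg R,
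\end{equation}
has a space of solutions $(p,q,r)$ of dimension at most $g$.

Put $E:=\gcd(Q,R)$ and $k:=\deg E$. The right hand side of \eqref{linear} is
divisible by $QE$, which is prime to $P$ by \eqref{pell}. Hence $QE$ divides $p$.
Differentiating \eqref{pell} gives $2PP'=Q(2RQ'+QR')$, so $QE$ also divides $P'$,
which has degree $n-1$. Since $\deg QE=(n-1)-(g-k)$, we find that $k\le g$ and that
$p$ lies in a space of dimension $g-k$.

If $p=0$ then $2(R/E)q=-(Q/E)r$. Thus $r$ determines $q$ and is divisible by
$R/E$, so these solutions form a space of dimension at most $k$. The total is at
most $(g-k)+k=g$.
\end{proof}

\section{The Lyashko--Looijenga map}

From now on we are over $\C$. A point of $U$ is determined by $P$, as $R$ is square
free. The polynomials that occur are the normalised ones for which $P^2-1$ has
exactly $2g+2$ roots of odd multiplicity.

We saw that $Q$ divides $P'$. Write $P'=nQ\rho$, with $\rho$ monic of degree $g$,
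let $\xi_1,\dots,\xi_g$ be the roots of $\rho$, and put
\[
\LL(P):=\prod_{i=1}^g\bigl(t-P(\xi_i)\bigr).
\]
This is a morphism from $U$ to the space $\C^g$ of monic polynomials of degree $g$.
The space $B$ of $g$-element subsets of $\C\setminus\{\pm1\}$ is the complement of
a hypersurface in $\C^g$, and we put $U^\circ:=\LL^{-1}(B)$.

At a root of $P^2-1$ of multiplicity $e$ the order of $\rho$ is
$e-1-\lfloor e/2\rfloor$, which is zero exactly when $e\le2$. At any other point
$\rho$ has the same order as $P'$. Hence $P\in U$ lies in $U^\circ$ exactly when
all its critical points are simple and each critical value other than $\pm1$ is
taken at only one of them.

\begin{definition}
We denote by $M_{g,n}$ the set of
$(\sigma,\sigma_1,\dots,\sigma_g,\tau)\in\Sigma_n^{g+2}$, up to simultaneous
conjugation, such that
\begin{itemize}
\item the product $\sigma\sigma_1\cdots\sigma_g\tau$ is an $n$-cycle,
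\item each $\sigma_i$ is a transposition, and
\item $\sigma^2=\tau^2=1$, and the numbers of fixed points of $\sigma$ and $\tau$
add up to $2g+2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{covering}
\textup{(i)} For $v=\{v_1,\dots,v_g\}\in B$, taking tuples with respect to
$(-1,v_1,\dots,v_g,1)$ gives a bijection $\LL^{-1}(v)/\mu_n\to M_{g,n}$.

\textup{(ii)} The map $\LL\colon U^\circ\to B$ is a finite \'etale covering.

\textup{(iii)} Each component of $U$ meets $U^\circ$ in a dense connected subset.
\end{proposition}

\begin{proof}
(i) By the description of $U^\circ$ the tuple of a point over $v$ lies in
$M_{g,n}$, the fixed points of $\sigma$ and $\tau$ corresponding to the roots of
$R$. Conversely, for an element of $M_{g,n}$ the sum in Riemann's theorem is
$g+\frac12\bigl(2n-(2g+2)\bigr)=n-1$. It is therefore the tuple of a normalised
$P$, unique up to $\mu_n$. Then $P^2-1$ has $2g+2$ simple roots and otherwise
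double ones, so that $P\in U$ and $\LL(P)=v$.

(ii) On $U^\circ$ the $\xi_i$ are distinct, hence locally holomorphic functions. As
$P'(\xi_i)=0$, the derivative of $P(\xi_i)$ along a tangent vector $(p,q,r)$ is
$p(\xi_i)$. If all these vanish then $p$ is divisible by $\rho$. It is also
divisible by $Q$, which is prime to $\rho$, and so $p=0$ because $\deg p<n-1$.
Since $E=1$ on $U^\circ$, we get $q=r=0$ as well. Both spaces being smooth of
dimension $g$, the map is a local isomorphism. By (i) each fibre has $\sum n/|G|$
points, the sum being over $M_{g,n}$. A local homeomorphism of Hausdorff spaces
whose fibres all have the same finite cardinality is a covering.

(iii) The critical values of any $P\in U$ are among $\pm1$ and the roots of
$\LL(P)$. By Riemann's theorem all fibres of $\LL\colon U\to\C^g$ are thus finite,
and so $U\setminus U^\circ$ is a closed subvariety of dimension less than $g$. A
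component of $U$ is a connected complex manifold of dimension $g$ by Theorem
\ref{smooth}, and the complement in it of such a subvariety is dense and connected.
\end{proof}

\section{Components}

We need generators for $\pi_1(B)$. If $g=0$ then $B$ is a point, so assume for the
moment that $g\ge1$. The map $z\mapsto-\cos z$ identifies the strip
$0<\operatorname{Re}z<\pi$ with the complement of the rays $(-\infty,-1]$ and
$[1,\infty)$, and we use $z$ as a coordinate there. As base point of $B$ we take
$v_j=-\cos z_j$ with $z_j=j\pi/(g+1)$. Thus $-1<v_1<\dots<v_g<1$, and the set of
the $v_j$ is symmetric about $0$.

For $0<j<g$ let $\beta_j$ be the loop that turns $z_j$ and $z_{j+1}$ through the
angle $\pi$ about their midpoint. It is a half twist of $v_j$ and $v_{j+1}$. Let
$\beta_0$ move $v_1$ once around $-1$, along $-\cos(z_1e^{i\theta})$ for
$0\le\theta\le\pi$. Let $\beta_g$ be its image under $v\mapsto-v$, which moves $v_g$
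once around $1$.

\begin{proposition}\label{generators}
The loops $\beta_0,\dots,\beta_g$ generate $\pi_1(B)$.
\end{proposition}

\begin{proof}
Let the \emph{chamber} consist of the configurations that avoid the rays and whose
$z$-coordinates have distinct real parts. Ordering the points by these real parts
identifies it with a convex open subset of $\C^g$. A \emph{wall} consists of
configurations for which these conditions fail just once. On $F_0$ one point lies
on the left ray, on $F_g$ one point lies on the right ray, and on $F_j$, $0<j<g$,
the $j$th and $(j+1)$st real parts are equal. Each wall is a real hypersurface. It
is connected, since it too is parametrised by a convex set: use the position on the
ray, or order the two points by their imaginary parts. The rest of $B$ is a finite
union of submanifolds of real codimension at least $2$. The loop $\beta_j$ stays in
the chamber except for one transversal crossing of $F_j$.

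A loop in general position leaves the chamber only at finitely many transversal
crossings of walls. It is therefore homotopic to a product of loops with one
crossing each. As $F_j$ is connected, a crossing of $F_j$ can be slid to the point
where $\beta_j$ crosses. As the chamber is simply connected, such a loop is then
homotopic to $\beta_j^{\pm1}$.
\end{proof}

\begin{theorem}\label{components}
The components of $\sAb$ correspond bijectively to the classes of $M_{g,n}$ for
the equivalence relation generated by the following moves, each of which changes
two adjacent entries (there are none if $g=0$):
\begin{itemize}
\item $(\sigma_j,\sigma_{j+1})\mapsto(\sigma_j\sigma_{j+1}\sigma_j^{-1},\sigma_j)$
for $1\le j<g$,
\item $(\sigma,\sigma_1)\mapsto
(\sigma[\sigma_1,\sigma],\sigma\sigma_1\sigma^{-1})$,
\item $(\sigma_g,\tau)\mapsto
(\tau^{-1}\sigma_g\tau,[\tau^{-1},\sigma_g^{-1}]\tau)$.
\end{itemize}
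The same holds for $\Ab$ if one adds the move
\[
(a_1,\dots,a_{g+2})\mapsto
(b_{g+2}a_{g+2}b_{g+2}^{-1},\dots,b_2a_2b_2^{-1},a_1),
\qquad b_j:=a_1\cdots a_{j-1}.
\]
\end{theorem}

\begin{proof}
Since $\LL$ is invariant under $\mu_n$, Propositions \ref{chart} and \ref{covering}
give
\[
\pi_0(\sAb)=\pi_0(U)/\mu_n=\pi_0(U^\circ)/\mu_n=M_{g,n}/\pi_1(B).
\]
By Proposition \ref{generators} it remains to see how the $\beta_j$ act, and we may
replace any of them by its inverse. For $0<j<g$ Hurwitz's rule gives the first
move. As braids on the points $-1,v_1,\dots,v_g,1$, the loops $\beta_0$ and
$\beta_g$ are the squares of half twists of the first two and of the last two
points. They give the second and third moves, because
\[
H^2(a,b)=(a[b,a],\,aba^{-1}),\qquad
H^{-2}(a,b)=(b^{-1}ab,\,[b^{-1},a^{-1}]b).
\]

The set $\pi_0(\Ab)$ is the quotient of $\pi_0(\sAb)$ by $f\mapsto-f$, which
replaces $P$ by $-P$ up to a substitution. So we must compute the tuple of $-P$
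from the tuple $(a_1,\dots,a_{g+2})$ of $P$. Write
$(w_1,\dots,w_{g+2})=(-1,v_1,\dots,v_g,1)$ and take $i$ as base point. Let
$d_0,\dots,d_{g+2}$ be paths from $i$ to $-i$ that cross the real axis once each,
in the successive intervals into which the $w_j$ divide it. Then
$\gamma_j=d_{j-1}d_j^{-1}$. The monodromy of $-P$ along $\gamma_{g+3-j}$ is that of
$P$ along the image of this loop under $w\mapsto-w$, which is $d_j^{-1}d_{j-1}$.
Moving the base point back to $i$ along $d_0$ turns this into
\[
d_0d_j^{-1}d_{j-1}d_0^{-1}
=(\gamma_1\cdots\gamma_j)(\gamma_1\cdots\gamma_{j-1})^{-1},
\]
whose monodromy is $b_ja_jb_j^{-1}$. This is the last move.
\end{proof}

\section{The other strata}

The proof of the main theorem is now complete. We add that the argument for
Proposition \ref{covering}(ii) also applies to the other strata of
\cite[\S7]{Ek02}, on which $P$ has a prescribed ramification. It replaces the
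deformation theory and the properness argument used there. The computation of the
nilpotents below is Ekedahl's. We assume $n\ge2$.

The scheme structure of a stratum is defined by fixing the ranks of the trace forms
of the ramification divisor $P'=0$ and of the branch divisor
$\prod_{P'(\xi)=0}(t-P(\xi))=0$. Over a local Artinian $\C$-algebra $A$ this says
that the multiple roots of these two polynomials stay together. Indeed, let
$h\in A[x]$ be monic with reduction $x^e$, and translate $x$ so that it has trace
zero on $A[x]/(h)$. The trace form has rank one exactly when $x$ is in its kernel.
This means that all positive powers of $x$ have trace zero, that is, $h=x^e$.

\begin{proposition}
Let $Z\subseteq U$ be a stratum on which $P$ has $m$ critical values other than
$\pm1$. Its complete local ring at $P$ is the completed tensor product of
\begin{itemize}
\item a factor $\C[a]/(a^{k+1})$ for each root of $P^2-1$ of multiplicity
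$2k+1\ge3$, and
\item for each critical value other than $\pm1$, taken at roots of $P'$ of
multiplicities $m_1,\dots,m_l$, the quotient of $\C[[s,a_1,\dots,a_l]]$ by the
coefficients of $\prod_i(t-a_i)^{m_i}-t^{\sum m_i}$.
\end{itemize}
The $m$ critical values make $Z_{\mathrm{red}}$ a finite \'etale covering of the
space of $m$-element subsets of $\C\setminus\{\pm1\}$.
\end{proposition}

\begin{proof}
Consider the normalised $P$ with $P'=n\prod_{i=1}^N(x-\xi_i)^{m_i}$, the $\xi_i$
being distinct. They are parametrised by $P(0)$ and the $\xi_i$, subject to
$\sum m_i\xi_i=0$, hence by a smooth variety of dimension $N$. The values
$w_i=P(\xi_i)$ are local coordinates on it. For if a variation $p$ of $P$ fixes them
to first order, then $p(\xi_i)=0$, while $p'$ vanishes to order at least $m_i-1$ at
$\xi_i$. So $P'$ divides $p$, whence $p=0$, and
$p'/P'=-\sum m_i\dot\xi_i/(x-\xi_i)$ shows that the variations $\dot\xi_i$ vanish
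too.

It remains to impose the other conditions over $A$. Above a critical value
$c\ne\pm1$ we need $\prod_i(t-w_i)^{m_i}=(t-c-s)^{\sum m_i}$ for some $s$. Putting
$a_i=w_i-c-s$ gives the second kind of factor.

At a root of $P\mp1$ of multiplicity $e=m_i+1\ge2$ there is a formal coordinate $u$
with $P\mp1=u^e+b$, where $b=w_i\mp1$. By Weierstrass preparation, to give $Q$ and
$R$ is to write each such $u^e+b$ as $h^2$ if $e=2k$, or as $(u-a)h^2$ if $e=2k+1$,
with $h$ a monic polynomial. We expand $h$ in powers of $u^{-1}$. In the even case
$h=u^k+\frac b2u^{-k}+\cdots$, which is a polynomial exactly when $b=0$. In the odd
case $b=-a^e$ and
\[
h=u^k(1-a/u)^{-1/2}\bigl(1-(a/u)^e\bigr)^{1/2}.
\]
The coefficient of $u^{-1}$ is a non-zero rational multiple of $a^{k+1}$, and all
later coefficients are multiples of $a^{k+1}$. So the condition is $a^{k+1}=0$,
which gives the first kind of factor. In both cases $b=0$, so the branch divisor
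imposes nothing more.

Setting $t=a_i$ shows that the $a_i$ are nilpotent. Hence the $m$ variables $s$ are
coordinates on $Z_{\mathrm{red}}$, and the map is \'etale. By Riemann's theorem its
fibres all have the same finite cardinality, so it is a covering.
\end{proof}

\begin{thebibliography}{BCZ22}

\bibitem[Ab26]{Ab26}
N.~H. Abel, \emph{Sur l'int\'egration de la formule diff\'erentielle
$\rho\,dx/\sqrt R$, $R$ et $\rho$ \'etant des fonctions enti\`eres}, {\OE}uvres
compl\`etes, vol.~I; first published in J. Reine Angew. Math. \textbf{1} (1826).

\bibitem[BCZ22]{BCZ22}
F.~Barroero, L.~Capuano, and U.~Zannier, \emph{Betti maps, Pell equations in
polynomials and almost-Belyi maps}, Forum Math. Sigma \textbf{10} (2022), e84,
\texttt{arXiv:2109.13552}.

\bibitem[BG23]{BG23}
A.~Bogatyrev and Q.~Gendron, \emph{The space of solvable Pell-Abel equations},
\texttt{arXiv:2306.00884}.

\bibitem[Ek02]{Ek02}
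T.~Ekedahl, \emph{On Abel's hyperelliptic curves}, \texttt{arXiv:math/0210273}.

\bibitem[FN62]{FN62}
R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962),
119--126.

\bibitem[Hu91]{Hu91}
A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten},
Math. Ann. \textbf{39} (1891), 1--60.

\bibitem[LZ04]{LZ04}
S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on surfaces and their applications},
Encyclopaedia Math. Sci., vol.~141, Springer, Berlin, 2004.

\bibitem[Mi95]{Mi95}
R.~Miranda, \emph{Algebraic curves and Riemann surfaces}, Grad. Stud. Math.,
vol.~5, Amer. Math. Soc., Providence, RI, 1995.

\end{thebibliography}

\end{document}
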